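\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\V}{\mathcal{V}}
\newcommand{\DL}{\mathcal{DL}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Unification Types in De Morgan and Kleene Algebras:\\A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bova and Cabrer that determines the unification type of every solvable problem over De Morgan algebras, Kleene algebras, and bounded distributive lattices. The three varieties are treated together, by means of a lifting property of maximal unifiers. The underlying description of the finite projective algebras is also reproved, in a simpler form.
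\end{abstract}

\section{Introduction}

Equipping a bounded distributive lattice with an order-reversing involution $x\mapsto x'$ produces a \emph{De Morgan algebra}; when $x\wedge x'\leq y\vee y'$ holds identically, one speaks of a \emph{Kleene algebra}. By work of Kalman \cite{K58}, each of the two varieties is generated by a finite algebra, so its finitely presented members are just its finite members.

To unify a finite set of equations in a variety is to find a substitution that turns them into identities. The type of the problem records whether its unifiers are all instances of maximally general ones and, if so, how many of those are needed. Ghilardi \cite{G97} expressed the type in terms of homomorphisms into projective algebras, and showed in this way that distributive lattices have problems of nullary type. Bova and Cabrer \cite{BC14} then found the type of every solvable problem over bounded distributive lattices, Kleene algebras, and De Morgan algebras: it is unitary, finitary, or nullary, and a first-order test on the dual poset tells which. The lattice case has since been transferred to bilattices \cite{CP13}, and there is a classification of the same kind for pseudocomplemented distributive lattices \cite{C15}, but we know of no second proof of the theorem itself.

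Most of the work in \cite{BC14} goes into the nullary case. For each variety, and each way in which projectivity can fail, a forbidden configuration is isolated and a sequence of unifiers with no upper bound is attached to it. This takes six lemmas and five families of posets. We examine instead a single maximal unifier, and two observations remove most of the cases. First, on the dual side projectivity asks only for bounds, binary joins, and enough fixed points. The $3$-completeness condition of \cite{BC14} is redundant for De Morgan algebras; for Kleene algebras it is absorbed by the binary joins, once these are taken in the whole dual poset. Second, every closed zigzag of the appropriate kind lifts along a maximal unifier. A join can therefore be computed in the domain of the unifier and pushed down. This one argument does the work of five of the six lemmas.

Several ingredients are borrowed. Our use of the pigeonhole principle descends from \cite[Theorem~5.7]{G97} and its adaptations in \cite{BC14}; in particular, a subdivided complete graph underlies \cite[Lemma~19]{BC14}. The unification cores, the use of intervals as unifiers, the gluing of two posets between new bounds, and the Boolean cube in Lemma~\ref{lem:cell} all come from \cite{BC14}. Extending a monotone map by joins is the classical way to show that complete lattices are injective posets \cite{BB67}. No result of \cite{BC14} is assumed.

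Section~\ref{sect:prel} fixes the background, for which \cite{DP02} and \cite{BS01} are general references. Section~\ref{sect:proj} describes the finite projective algebras (Theorem~\ref{th:proj}). Section~\ref{sect:class} proves the classification (Theorem~\ref{th:main}) and spells it out for each variety in its original form (Corollary~\ref{cor:main}).

\section{Preliminaries}\label{sect:prel}

All posets are finite. A poset is \emph{bounded} if it has a least element $\bot$ and a greatest element $\top$. For subsets $A$ and $B$, the notation $A\leq B$ means that $a\leq b$ for all $a\in A$ and $b\in B$. The two members of a pair may coincide. Throughout, $\V$ is one of the varieties $\DL$, $\K$, $\M$ of bounded distributive lattices, Kleene algebras, and De Morgan algebras.

\subsection{Projective Algebras}

An algebra is \emph{projective} in $\V$ if homomorphisms out of it lift along all surjective homomorphisms in $\V$. As in any variety, a finitely generated algebra is projective iff it is a retract of a finitely generated free algebra. In $\V$, all such algebras are finite.

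\subsection{Finite Duality}

For $\DL$, an \emph{object} is a poset and a \emph{morphism} is a monotone map. For $\M$, an object is a poset with an order-reversing involution $i$, and morphisms must also commute with $i$. For $\K$, we require in addition that each point $p$ be comparable with $i(p)$. \emph{When $\V=\DL$, every clause below that concerns $i$ or its fixed points is to be ignored.}

\begin{theorem}[Birkhoff \cite{B37}; Cornish and Fowler \cite{CF77,CF79}]
Assign to an object $P$ its lattice of downsets, with $X'=P\setminus i(X)$, and to a morphism its inverse image map. This is a dual equivalence between the category of objects and the category of finite algebras in $\V$.
\end{theorem}

We put $P^-=\{p\in P\mid p\leq i(p)\}$. If $p\in P^-$ is comparable with a fixed point $z$, then $p\leq z$, because $z\leq p$ implies $p\leq i(p)\leq z$. In particular, the fixed points form an antichain.

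Let $D$ be the lattice $\{0,1\}^2$ with $i(s,t)=(1-t,1-s)$. Define
\[
F_n=\{0,1\}^n \ \text{ for }\DL,\qquad
F_n=(D^n)^-\cup i\bigl((D^n)^-\bigr)\ \text{ for }\K,\qquad
F_n=D^n\ \text{ for }\M.
\]
Downsets of $P$ correspond to monotone maps $h\colon P\to\{0,1\}$, and these correspond to the morphisms $P\to D$, via $p\mapsto(h(p),1-h(i(p)))$. In all three cases, therefore, morphisms $P\to F_n$ correspond naturally to $n$-tuples of downsets of $P$. This says that $F_n$ is dual to the free algebra on $n$ generators. The tuple of all downsets embeds $P$ into some $F_n$, as an $i$-closed subset with the induced order.

\subsection{Unification Theory}

By \cite{G97}, the type of a unification problem can be computed from the homomorphisms of the algebra it presents into finitely presented projective algebras. Dualizing gives the formulation used in \cite{BC14} and here.

\begin{description}
\item[Problem] $\textsc{Unif}(\V)$.
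\item[Instance] An object $Q$.
\item[Solution] A morphism $u\colon P\to Q$, where $P$ is a retract of some $F_n$.
\end{description}

Solutions are called \emph{unifiers}, and $Q$ is \emph{solvable} if it has one. We write $v\preceq u$ if $v=u\circ f$ for some morphism $f$, and call $u$ \emph{maximal} if $u\preceq v$ implies $v\preceq u$. A \emph{$\mu$-set} is a set of pairwise incomparable unifiers such that every unifier lies below one of them. Its members are maximal, and all $\mu$-sets have the same size. For solvable $Q$, the \emph{type} $\mathrm{type}_{\V}(Q)$ is $1$ (unitary), $\omega$ (finitary), or $\infty$ (infinitary) according as this size is one, finite but larger than one, or infinite. It is $0$ (nullary) if there is no $\mu$-set.

\section{Finite Projective Algebras}\label{sect:proj}

\begin{definition}[Coherent Object]
For $\DL$ and $\M$, a subset $A$ of an object $P$ is \emph{compatible} if it has an upper bound. For $\K$, it is \emph{compatible} if $A\leq i(A)$. The object $P$ is \emph{coherent} if:
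\begin{enumerate}
\item[$(J)$] every compatible pair has a join in $P$;
\item[$(F)$] every point of $P^-$ lies below a fixed point.
\end{enumerate}
\end{definition}

Morphisms preserve compatibility. We shall also use the following fact:
\begin{equation}\label{eq:join}
\text{if $A\leq i(A)$ and $s$ is the join of a subset of $A$, then $A\cup\{s\}\leq i(A\cup\{s\})$.}
\end{equation}
Indeed, $s\leq i(A)$, so $A\leq i(s)$, so $s\leq i(s)$. It follows, by taking one binary join at a time, that in a bounded coherent object every compatible set has a join.

\begin{theorem}\label{th:proj}
A finite algebra is projective in $\V$ iff its dual object $P$ is bounded and coherent.
\end{theorem}

\begin{proof}
$(\Rightarrow)$ The object $F_n$ is bounded. It satisfies $(J)$ because $\{0,1\}^n$ and $D^n$ are lattices; for $\K$, the join of a compatible pair stays in $F_n$ by \eqref{eq:join}. A point of $(D^n)^-$ has no coordinate $(1,1)$, and raising each coordinate $(0,0)$ to $(0,1)$ gives a fixed point, so $(F)$ holds. These properties pass to retracts: find the bound, join, or fixed point in $F_n$, and apply the retraction.

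$(\Leftarrow)$ Embed $P$ in $F_n$. We extend the identity of $P$ to a morphism $F_n\to P$ step by step. Let $r\colon X\to P$ be a morphism on an $i$-closed subset $X$ of $F_n$, and let $y\in F_n\setminus X$. Exchanging $y$ and $i(y)$ if necessary, assume that $y\leq i(y)$ if the two are comparable. Put
\[
A=\{r(x)\mid x\in X,\ x\leq y\}.
\]
If $y\leq i(y)$, then $A\leq i(A)$. So $A$ is compatible in each of the three varieties, and has a join $s$. By \eqref{eq:join}, $y\leq i(y)$ implies $s\leq i(s)$.

If $y$ is not a fixed point, set $r(y)=s$ and $r(i(y))=i(s)$. By the definition of $s$, this preserves the comparisons between $y$ and points of $X$. Applying $i$ gives the same for $i(y)$, and we have just dealt with $y\leq i(y)$.

If $y$ is a fixed point, use $(F)$ to choose a fixed point $r(y)\geq s$. This preserves the comparisons $x\leq y$ with $x\in X$ and hence, applying $i$, the comparisons $y\leq x$.
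\end{proof}

For $\DL$ this is classical \cite{BH70}. For $\K$ and $\M$, \cite[Theorems~11 and~12]{BC14} use the conditions below. We need them only in order to restate the final result in its original terms.
\begin{enumerate}
\item[$(M_1)$] $P$ is a nonempty lattice.
\item[$(M_2)$] $P$ satisfies $(F)$.
\item[$(M_3)$] The poset $P^-$ is \emph{$3$-complete}: in it, a set has a join as soon as each of its subsets with fewer than three elements has an upper bound.
\item[$(K_1)$] $P^-$ is a nonempty meet semilattice.
\item[$(K_2)$] Every pair $A$ with $A\leq i(A)$ has an upper bound in $P^-$.
\end{enumerate}

\begin{proposition}\label{prop:dict}
An object $P$ is bounded and coherent iff it satisfies $(M_1)$, for $\DL$; $(K_1)$, $(K_2)$, $(M_2)$, and $(M_3)$, for $\K$; $(M_1)$ and $(M_2)$, for $\M$. In the last case it also satisfies $(M_3)$.
\end{proposition}

\begin{proof}
For $\DL$ and $\M$, boundedness together with $(J)$ is just $(M_1)$.

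Let $P$ be bounded and coherent, with $\V\neq\DL$. If any two members of a set $A$ have an upper bound in $P^-$, then $A\leq i(A)$. So $A$ has a join, which lies in $P^-$ by \eqref{eq:join}. This gives $(M_3)$ and, applied to the common lower bounds of two points of $P^-$, also $(K_1)$. Condition $(K_2)$ follows from $(J)$ and \eqref{eq:join}.

Conversely, let $\V=\K$ and assume the four conditions. The least element $\bot$ of $P^-$ is least in $P$, and $i(\bot)$ is greatest. A compatible pair $\{a,b\}$ has a join $s$ in $P^-$, by $(K_2)$ and $(M_3)$. If $d\geq a,b$ and $d\notin P^-$, then $\{a,b,i(d)\}$ is compatible, so for the same reason it has an upper bound $t\in P^-$. Then $s\leq t\leq i(t)\leq d$. Hence $s$ is the join of $a$ and $b$ in $P$.
\end{proof}

\section{Classification of Unification Problems}\label{sect:class}

Fix a solvable instance $Q$. We first note that every unifier lands in an interval of a simple kind. We then show that for a maximal unifier this interval is coherent, and read off the type.

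\subsection{Unification Cores}

The following rephrases \cite[Definitions~20 and~28]{BC14}.

\begin{definition}[Core and Cells]
The \emph{core} $Q'$ of $Q$ is defined as follows, the involution being inherited from $Q$.
\begin{enumerate}
\item[$(\DL)$] $Q'=Q$.
\item[$(\K)$] $Q'$ consists of the points comparable with some fixed point. It is ordered by $x\leq' y$ iff $x\leq y$ and some fixed point is comparable in $Q$ with both $x$ and $y$.
\item[$(\M)$] $Q'$ is the union of those intervals $[x,i(x)]$ of $Q$ that contain a fixed point, with the induced order.
\end{enumerate}
A \emph{cell} is a nonempty interval $[x,y]$ of $Q'$, where $y=i(x)$ if $\V\neq\DL$.
\end{definition}

To see that $\leq'$ is transitive, let the fixed points $z$ and $z'$ witness $x\leq' y$ and $y\leq' w$. Since $z'<y<z$ is impossible, we have $z\leq y$ or $y\leq z'$, and accordingly $z$ or $z'$ witnesses $x\leq' w$. Thus $Q'$ and its cells are objects, and their inclusions into $Q$ are morphisms. By construction the cells cover $Q'$, and every cell that is maximal under inclusion contains a fixed point.

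\begin{lemma}\label{lem:core}\leavevmode
\begin{enumerate}
\item[$(i)$] Every unifier $u\colon P\to Q$ is a morphism into the cell $I_u=[u(\bot),u(\top)]$.
\item[$(ii)$] A cell contained in a coherent cell is coherent.
\item[$(iii)$] Let $\V=\K$. In $Q'$, and in each cell, every compatible pair lies below a fixed point. In particular, these objects satisfy $(F)$ and $(K_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By Theorem~\ref{th:proj}, $P$ is bounded and coherent; in particular it has a fixed point. This settles $\DL$ and $\M$. For $\K$, it suffices to find, given $p\leq q$ in $P$, a fixed point comparable with both. If $q\in P^-$ or $i(p)\in P^-$, use $(F)$. Otherwise $\{p,i(q)\}$ is compatible, so it lies below a fixed point $z$ by $(J)$, \eqref{eq:join}, and $(F)$. Then $p\leq z\leq q$.

$(ii)$ A cell is convex, has a greatest element, and contains every fixed point above its least element. So the joins and fixed points supplied by the larger cell lie in the smaller one.

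$(iii)$ If $\{a,b\}$ is compatible, a fixed point witnessing $a\leq' i(b)$ is comparable with both $a$ and $b$. As $a,b\in Q^-$, it lies above them, and so belongs to every cell that contains them.
\end{proof}

\subsection{Maximal Unifiers}

In this subsection, $u\colon P\to Q$ is a maximal unifier and $I=I_u$. Comparisons between points of $I$ refer to the order of $I$.

\begin{lemma}[Lifting]\label{lem:lift}
Let $T$ be a coherent object, not necessarily bounded. For every morphism $g\colon T\to I$ there is a morphism $f\colon T\to P$ with $g=u\circ f$.
\end{lemma}

\begin{proof}
Let $S$ be the disjoint union of $P$ and $T$ with a new bottom and a new top, which $i$ exchanges. Two incomparable points of $S$ either have the new top as their only upper bound, or lie in the same summand and have an upper bound there. So $S$ inherits $(J)$. It also inherits $(F)$, since $P$ has a fixed point. Thus $u$ and $g$ combine into a unifier $w\colon S\to Q$ that sends the new bounds to the bounds of $I$. We have $u\preceq w$, so $w\preceq u$ by maximality. Restrict the resulting morphism $S\to P$ to $T$.
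\end{proof}

A \emph{closed zigzag} is a sequence
\[
a_0\leq b_1\geq a_1\leq b_2\geq\dots\leq b_k\geq a_k=a_0\qquad(k\geq2),
\]
with repetitions allowed. The $b_j$ are its \emph{peaks}.

\begin{lemma}[Zigzags]\label{lem:zigzag}
For $\DL$ and $\M$, every closed zigzag in $I$ is the image under $u$ of a closed zigzag in $P$. For $\K$, every closed zigzag with peaks in $I^-$ is the image of one with peaks in $P^-$.
\end{lemma}

\begin{proof}
Take $|P|+1$ vertices, and connect every two of them by a new path with $k$ edges. As $k\geq2$, the resulting graph is simple and has no triangles. Let $\Gamma$ be the poset of its vertices and edges, each edge lying above its two ends. Label the successive vertices and edges of each path $a_0,b_1,a_1,\dots,b_k,a_k$. Since $a_k=a_0$, this defines a monotone map $g\colon\Gamma\to I$.

We extend $g$ to a morphism on a coherent object $T$. For $\DL$, take $T=\Gamma$. For $\M$, add a disjoint order-reversed copy $i(\Gamma)$, and put $g(i(t))=i(g(t))$. In both cases two incomparable points have at most one common upper bound, because the graph is simple, and $(F)$ is vacuous.

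For $\K$, add further, for each edge $e$, a fixed point $z_e$ with $e<z_e<i(e)$, and close the order transitively. Let $g(z_e)$ be a fixed point above $g(e)$, which exists by Lemma~\ref{lem:core}$(iii)$. Every point of $\Gamma$ lies below some $z_e$, so $T$ is an object satisfying $(F)$. If $\{s,t\}$ is compatible, then $s,t\in T^-$ and $s\leq i(t)$, which forces $s,t\leq z_e$ for some $e$. If moreover $s$ and $t$ are incomparable, they are the ends of $e$. As they have no common neighbour, their common upper bounds are $e$, $z_e$, $i(e)$, $i(s)$, and $i(t)$, of which $e$ is the least. So $(J)$ holds.

Now let $f\colon T\to P$ be given by Lemma~\ref{lem:lift}. Two of the $|P|+1$ initial vertices have the same image, and $f$ maps the path connecting them to the required closed zigzag. For $\K$, its peaks lie in $P^-$ because $\Gamma\subseteq T^-$.
\end{proof}

\begin{lemma}\label{lem:cell}
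The cell $I$ is coherent.
\end{lemma}

\begin{proof}
For $(J)$: Let $\{a,b\}$ be compatible in $I$, and let $c$ be a minimal upper bound of it. For $\K$, choose $c\in I^-$, as Lemma~\ref{lem:core}$(iii)$ permits. Given any upper bound $d$, we show that $c\leq d$.

We claim that $a,b,c,d$ have preimages in $P$ with $\tilde a,\tilde b\leq\tilde c,\tilde d$ and, for $\K$, with $\tilde c\in P^-$. Unless $\V=\K$ and $d\notin I^-$, this is Lemma~\ref{lem:zigzag} for $a\leq c\geq b\leq d\geq a$. In the remaining case, $\{b,i(d)\}$ and $\{a,i(d)\}$ are compatible, so they lie below fixed points $y$ and $z$, respectively. Lift the closed zigzag
\[
a\leq c\geq b\leq y\geq i(d)\leq z\geq a
\qquad\text{to}\qquad
\tilde a\leq\tilde c\geq\tilde b\leq\tilde y\geq p\leq\tilde z\geq\tilde a .
\]
Then $\tilde b\leq\tilde y\leq i(\tilde y)\leq i(p)$, and likewise $\tilde a\leq i(p)$. So $\tilde d=i(p)$ proves the claim.

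The pair $\{\tilde a,\tilde b\}$ is compatible, so we may put $e=u(\tilde a\vee\tilde b)$. Then $a,b\leq e\leq c,d$, and the minimality of $c$ gives $c=e\leq d$.

For $(F)$: By Lemma~\ref{lem:core}$(iii)$, only $\M$ remains, and here we use the cube of \cite[Lemma~26]{BC14}. Let $a\in I^-$, and let $n>|P|$ be odd. Let $T$ consist of the nonempty proper subsets of $\{1,\dots,n\}$, ordered by inclusion, with complementation as $i$. It is coherent: the join of a compatible pair is its union, and $T^-$ is empty. Send the sets with fewer than $n/2$ elements to $a$ and the others to $i(a)$, and lift this morphism to $f\colon T\to P$ by Lemma~\ref{lem:lift}. Two distinct singletons have the same image $p$. Each is contained in the complement of the other, so $p\leq i(p)$. Hence $p$ lies below a fixed point $z$, and $a=u(p)$ lies below the fixed point $u(z)$.
\end{proof}

\subsection{Distributive Lattices, Kleene Algebras, and De Morgan Algebras}

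\begin{theorem}\label{th:main}
Let $Q$ be a solvable instance of $\textsc{Unif}(\V)$, with core $Q'$. Then
\[
\mathrm{type}_{\V}(Q)=
\begin{cases}
1, & \text{if $Q'$ is bounded and coherent;}\\
\omega, & \text{if $Q'$ is not bounded and every cell is coherent;}\\
0, & \text{otherwise.}
\end{cases}
\]
In the first two cases, the inclusions of the maximal cells form a $\mu$-set.
\end{theorem}

\begin{proof}
Suppose that every cell is coherent. By Theorem~\ref{th:proj}, the inclusions of the maximal cells into $Q$ are unifiers. They are pairwise incomparable because their images are, and every unifier factors through one of them by Lemma~\ref{lem:core}$(i)$. So they form a finite $\mu$-set. Since the cells cover $Q'$, this set has just one member iff $Q'$ is itself a cell, that is, iff $Q'$ is bounded.

Conversely, suppose that a $\mu$-set exists, and let $C$ be a maximal cell. The three-element chain, with its midpoint fixed, is bounded and coherent. Send its bounds to those of $C$, and its midpoint to a fixed point of $C$ (for $\DL$, to any point of $C$). This unifier lies below a maximal unifier $u$. Then $I_u$ contains both bounds of $C$, so $C=I_u$, which is coherent by Lemma~\ref{lem:cell}. By Lemma~\ref{lem:core}$(ii)$, every cell is coherent.

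Finally, Lemma~\ref{lem:core}$(ii)$ shows that a bounded core is coherent iff all its cells are.
\end{proof}

We recover Theorems~15, 22, and~30 of \cite{BC14}.

\begin{corollary}[Bova and Cabrer]\label{cor:main}
Let $Q$ be a solvable instance of $\textsc{Unif}(\V)$, with core $Q'$.
\begin{enumerate}
\item[$(i)$] For $\DL$, the type is $1$ iff $Q$ is a lattice. It is $\omega$ iff $Q$ is not a lattice but each of its nonempty intervals is.
\item[$(ii)$] For $\K$, the type is $1$ iff $Q'$ satisfies $(K_1)$ and $(M_3)$. It is $\omega$ iff $Q'$ fails $(K_1)$ but each nonempty interval $[x,i(x)]$ of $Q'$ satisfies $(K_1)$ and $(M_3)$.
\item[$(iii)$] For $\M$, the type is $1$ iff $Q'$ satisfies $(M_1)$--$(M_3)$. It is $\omega$ iff $Q'$ fails $(M_1)$ but each nonempty interval $[x,i(x)]$ of $Q'$ satisfies $(M_1)$--$(M_3)$.
\end{enumerate}
In all other cases the type is $0$.
\end{corollary}

\begin{proof}
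By Proposition~\ref{prop:dict} and Lemma~\ref{lem:core}$(iii)$, the core or a cell satisfies the listed conditions iff it is bounded and coherent. Moreover, when every cell is coherent, $Q'$ is bounded iff it satisfies $(M_1)$ (for $\K$, iff it satisfies $(K_1)$): that condition implies boundedness, and a bounded core is a cell. Now apply Theorem~\ref{th:main}.
\end{proof}

\begin{example}
Let $Q$ be the ordinal sum of antichains of sizes $1,2,2,1,2,2,1$, and let $i$ be the reflection about its middle point. In each of the three varieties, $Q$ is solvable, bounded, and equal to its core. Its two atoms are compatible and have no join, so $\mathrm{type}_{\V}(Q)=0$. Thus $\DL$, $\K$, and $\M$ all have nullary instances, while by Theorem~\ref{th:main} none has an infinitary one.
\end{example}

\begin{thebibliography}{99}

\bibitem{BS01}
F.~Baader and W.~Snyder.
\newblock Unification theory.
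\newblock In {\em Handbook of Automated Reasoning}, pages 445--533. Elsevier, 2001.

\bibitem{BH70}
R.~Balbes and A.~Horn.
\newblock Projective distributive lattices.
\newblock {\em Pacific J. Math.}, 33:273--279, 1970.

\bibitem{BB67}
B.~Banaschewski and G.~Bruns.
\newblock Categorical characterization of the MacNeille completion.
\newblock {\em Arch. Math.}, 18:369--377, 1967.

\bibitem{B37}
G.~Birkhoff.
\newblock Rings of sets.
\newblock {\em Duke Math. J.}, 3(3):443--454, 1937.

\bibitem{BC14}
S.~Bova and L.~Cabrer.
\newblock Unification and projectivity in De Morgan and Kleene algebras.
\newblock {\em Order}, 31:159--187, 2014.
\newblock Statement numbers refer to arXiv:1401.3576.

\bibitem{C15}
L.~M. Cabrer.
\newblock Unification on subvarieties of pseudocomplemented distributive lattices.
\newblock arXiv:1501.06142, 2015.

\bibitem{CP13}
L.~M. Cabrer and H.~A. Priestley.
\newblock Distributive bilattices from the perspective of natural duality theory.
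\newblock arXiv:1308.4495, 2013.

\bibitem{CF77}
W.~H. Cornish and P.~R. Fowler.
\newblock Coproducts of De Morgan algebras.
\newblock {\em Bull. Austral. Math. Soc.}, 16:1--13, 1977.

\bibitem{CF79}
W.~H. Cornish and P.~R. Fowler.
\newblock Coproducts of Kleene algebras.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 27:209--220, 1979.

\bibitem{DP02}
B.~A. Davey and H.~A. Priestley.
\newblock {\em Introduction to Lattices and Order}.
\newblock Cambridge University Press, second edition, 2002.

\bibitem{G97}
S.~Ghilardi.
\newblock Unification through projectivity.
\newblock {\em J. Logic Comput.}, 7(6):733--752, 1997.

\bibitem{K58}
J.~A. Kalman.
\newblock Lattices with involution.
\newblock {\em Trans. Amer. Math. Soc.}, 87:485--491, 1958.

\end{thebibliography}

\end{document}
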